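# Unconditional cases of the non-freeness conjecture over cyclotomic $\mathbb Z_p$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k_\infty$ be the cyclotomic $\mathbb Z_p$-extension of a number field $k$. Let $\mathbb L/k_\infty$ be a finitely ramified Galois extension, unramified above $p$, whose group is non-abelian free pro-$p$ or Demushkin of rank at least 3. We prove that every prime above $p$ splits completely in $\mathbb L/k_\infty$, and that $\mathbb L/k_\infty$ is unramified everywhere if $k$ is totally real. This proves Ozaki's non-freeness conjecture, and its tamely ramified analogue, for every field that is not totally real and in which $p$ splits completely. It also proves them for every CM field with a $p$-adic prime split over the maximal real subfield.

## 1. Introduction

Let $p$ be any prime, $k$ a number field, and $k_\infty=\bigcup k_n$ its cyclotomic $\mathbb Z_p$-extension, with Iwasawa invariant $\lambda(k)$. Let $S$ be a finite set of prime numbers with $p\notin S$. Write $\mathcal L_S(k_\infty)$ for the maximal pro-$p$ extension of $k_\infty$ unramified outside $S$, and $\mathcal X_S(k_\infty)$ for its Galois group. We omit $S$ when it is empty.

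Ozaki's *non-freeness conjecture* (Conjecture A in Itoh's paper [I]) says that $\mathcal X(k_\infty)$ is never a non-abelian free pro-$p$ group. Itoh's Question B asks whether $\mathcal X_S(k_\infty)$ can be one.

### Previous results

* **$p$ totally split in $k$.** Fujii [F1] deduced the conjecture from Greenberg's generalized conjecture, and even from a weak form of it. For CM fields, Yanagisawa [Y2] recently deduced it from two other conjectures of Greenberg type. Unconditional results cover special families and fields satisfying numerical criteria [F2, Y1, Y2].
* **$k$ imaginary quadratic, $p$ odd and non-split.** Ozaki [O] and Itoh [I, Theorems 1.2.1, 1.2.2] gave sufficient conditions for non-freeness. Itoh's second condition requires $p=3$. It asks that a prime above 3 have non-trivial class in the 3-class group of a layer $F_n$, for a certain cubic field $F$. Itoh also excluded Demushkin groups under an inequality between $\lambda$-invariants [I, Theorem 2.5.2].
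* **$k$ totally real.** Question B has a negative answer for $k=\mathbb Q$ and $p$ odd [FI], and for certain real quadratic fields with special sets $S$ [I, Theorem 1.4.2]. In general, Itoh showed that a non-abelian free quotient of $\mathcal X_S(k_\infty)$, or a Demushkin quotient of rank at least 3, would contradict Greenberg's conjecture for *some* totally real field [I, Theorem 1.4.1].

### New results

Call a pro-$p$ group **hyperbolic** if it is free of finite rank at least 2, or Demushkin of rank at least 3. Call a Galois extension $\mathbb L/k_\infty$ **admissible** if its group is hyperbolic, it is unramified above $p$, and only finitely many primes ramify in it. We do not assume that $\mathbb L/k$ is Galois.

The abelianization of $\mathcal X_S(k_\infty)$ has finite $\mathbb Z_p$-rank. So if $\mathcal X_S(k_\infty)$ is non-abelian free, then it is hyperbolic.

**Theorem 1.** *Let $k$ be any number field, $p$ any prime, and $\mathbb L/k_\infty$ admissible.*

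*(a) Every prime above $p$ splits completely in $\mathbb L/k_\infty$.*

*(b) If $k$ is totally real, then $\mathbb L/k_\infty$ is unramified everywhere.*

**Corollary 2.** *Suppose that $k$ contains a field $F$ satisfying one of the following conditions.*

*(i) $F$ has more primes above $p$ than archimedean places.*

*(ii) $F$ is a CM field, and some prime above $p$ splits in $F/F^+$.*

*Then, for every $S$, the group $\mathcal X_S(k_\infty)$ is neither non-abelian free nor Demushkin of rank at least 3.*

Condition (i) holds with $F=k$ whenever $p$ splits completely in $k$ and $k$ is not totally real. For all such fields, including imaginary quadratic fields with $p$ split, the non-freeness conjecture therefore holds without any conjecture of Greenberg type.

**Corollary 3.** *Let $k$ be totally real. If $\mathcal X_S(k_\infty)$ is hyperbolic, then it equals $\mathcal X(k_\infty)$. If $\lambda(k)\le1$, then no $\mathcal X_S(k_\infty)$ has a hyperbolic quotient.*

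So the unspecified field in [I, Theorem 1.4.1] can be taken to be $k$ itself. Also, [I, Theorem 1.4.2], where $\lambda(k)=0$, holds for every $S$.

**Theorem 4.** *Let $k$ be imaginary quadratic and $p$ odd.*

*(a) $\mathcal X(k_\infty)$ is never a non-abelian Demushkin group.*

*(b) $\mathcal X(k_\infty)$ is non-abelian free if and only if $\lambda(k)\geq2$, $p$ does not split in $k$, and the prime above $p$ splits completely in $\mathcal L(k_\infty)/k_\infty$.*

By (b), the conjecture holds as soon as one $p$-adic prime, in one finite unramified $p$-extension of one layer $k_n$, has ideal class of order divisible by $p$. This extends [I, Theorem 1.2.2] to all odd $p$ and to the whole class field tower, where the criterion becomes necessary and sufficient.

We do not prove the full conjecture. In particular, we do not exclude the complete splitting in Theorem 4(b). The conditional results of [F1, Y2] also give information on the metabelian quotient of $\mathcal X(k_\infty)$, which we do not study.

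### Method

A non-trivial Frobenius or tame inertia element in a hyperbolic group produces Artin representations of fixed dimension for which an Iwasawa module has a prescribed eigenvalue. These representations can be chosen with arbitrarily large orbits under $\operatorname{Gal}(k_\infty/k)$. The Waldschmidt–Roy theorem shows that this is impossible.

Applying that theorem to isotypic components follows Laurent [L] and Maksoud [M]. The translation of tame inertia into $p$-adic logarithms follows Itoh, Mizusawa and Ozaki [IMO].

**Conventions.** Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\mathbb C_p$, and normalize $\log_p p=0$. Write $\Omega_F=\operatorname{Gal}(\overline{\mathbb Q}/F)$, and $E_F$ for the unit group of $F$. Homomorphisms and cocycles are continuous. Representations with finite image are realized over $\overline{\mathbb Q}$, and scalars are extended when needed. Let $\zeta_n$ be a primitive $p^n$-th root of unity.

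## 2. Hyperbolic groups

Let $G$ be hyperbolic, with generator rank $d=d(G)$. Put $\epsilon=1$ if $G$ is free and $\epsilon=2$ otherwise. We use the following standard facts [NSW, III §9].

* $G$ is torsion-free. Every open subgroup $U$ is hyperbolic of the same type, and $d(U)-\epsilon=(G:U)(d-\epsilon)$.
* $G$ has a presentation with $d$ generators and $\epsilon-1$ relations. Hence $G^{ab}$ has rank at least 2 and cyclic torsion subgroup.
* If $G$ is Demushkin and $G^{ab}$ is torsion-free, then $d$ is even and the relation can be taken to be $[y_1,y_2]\cdots[y_{d-1},y_d]$.

Put $H(U)=\operatorname{Hom}(U,\mathbb Q_p)$. For $x\in U$, let $x^\perp\subset H(U)$ be the subspace of homomorphisms vanishing at $x$.

**Lemma 2.1.** *Let $U$ be open and normal in $G$. Then $U^{ab}\otimes\mathbb C_p$ contains the regular representation of $G/U$. In particular, $\dim H(U)\ge (G:U)$, and the fixed space in $H(U)$ of any $h\ne1$ in $G/U$ has codimension at least $(G:U)/2$.*

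*Proof.* Let $\rho$ be an irreducible representation of $G/U$. By inflation–restriction, its multiplicity is $\dim H^1(G,\rho)$. The presentation shows that the cocycles have dimension at least $(d-\epsilon+1)\dim\rho\ge2\dim\rho$. The coboundaries have dimension at most $\dim\rho$. ∎

**Lemma 2.2.** *Let $1\neq x\in G$. Every sufficiently small open normal subgroup $U$ contains two $G$-conjugates of a power of $x$ that are linearly independent in $U^{ab}\otimes\mathbb Q_p$.*

*Proof.* It suffices to find one such $U$, since for smaller subgroups we can take powers. Let $N$ be the closed normal subgroup generated by $x$. If $N$ is open, take $U=N$.

Otherwise, suppose that the image of $N$ in $U^{ab}$ has rank at most 1 for every open normal $U\supset N$. These images have cyclic torsion, so each is generated by two elements. Their inverse limit is $N^{ab}$, so $d(N)\le2$.

The group $N$ is infinite and has infinite index. Choose an open normal $V$ with $e=(N:N\cap V)\ge4$ and $VN\neq G$. Put $D=d(VN)-\epsilon\ge2$. Schreier's inequality gives
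$$eD+\epsilon=d(V)\le d(N\cap V)+d(VN)\le e+1+D+\epsilon .$$
Thus $(e-1)D\le e+1$, a contradiction. ∎

**Lemma 2.3.** *Let $U$ be hyperbolic, and let $x\in U$ be non-zero in $U^{ab}\otimes\mathbb Q_p$. There is a proper subspace $Y\subsetneq x^\perp$ with the following property. If $\psi:U\to\mathbb Z_p$ lies in $x^\perp\setminus Y$ and $\chi_n=\zeta_n^{\psi}$, then for all large $n$ there is a cocycle $f:U\to\mathbb C_p(\chi_n)$ with $f(x)\ne0$.*

*Proof.* Present $U$ as a quotient of the free pro-$p$ group $\mathcal F$ on $y_1,\dots,y_d$, where $d=d(U)$, with relation $R$ in the Demushkin case. Lift $x$ to $\mathcal F$. Let $y\in\mathcal F$ act on $\mathbb Z_p[[t]]$ by $(1+t)^{\psi(y)}$.

A cocycle on $\mathcal F$ can take arbitrary values on the $y_i$, and
$$f(y)=\nabla y\cdot(f(y_1),\dots,f(y_d)),$$
where $\nabla y\in\mathbb Z_p[[t]]^d$ is the vector of Fox derivatives. Its constant term is the class $[y]\in\mathcal F^{ab}=\mathbb Z_p^d$. Setting $t=\zeta_n-1$ gives the corresponding formula for $\chi_n$. A cocycle descends to $U$ exactly when $f(R)=0$.

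A non-zero element of $\mathbb Z_p[[t]]$ vanishes at only finitely many of the points $\zeta_n-1$. So it suffices to show that $\nabla x\ne0$ in the free case, and that $\nabla x$ and $\nabla R$ are linearly independent in the Demushkin case.

If $U$ is free, or if $[R]\neq0$, this follows from the constant terms, and we take $Y=0$. Otherwise we may take $R=\prod[y_{2i-1},y_{2i}]$ with $d\ge4$, where $[a,b]=aba^{-1}b^{-1}$. Then
$$\nabla R\equiv t\,\bigl(-\psi(y_2),\psi(y_1),\dots,-\psi(y_d),\psi(y_{d-1})\bigr)\pmod{t^2}.$$
Let $Y$ consist of those $\psi\in x^\perp$ for which the vector in parentheses lies in $\mathbb Q_p[x]$. Then $\dim Y\le1<\dim x^\perp$, and independence holds outside $Y$. ∎

## 3. A bound from transcendence theory

### 3.1. Matrices of logarithms

Let $\mathscr L\subset\mathbb C_p$ be the $\overline{\mathbb Q}$-span of the $p$-adic logarithms of non-zero algebraic numbers. We use two theorems.

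**Baker–Brumer** [B]. If $\mathcal U$ is the group of algebraic numbers that are units in $\mathbb C_p$, then $\log_p:\mathcal U\otimes_{\mathbb Z}\overline{\mathbb Q}\to\mathbb C_p$ is injective.

**Waldschmidt–Roy** ([R, Corollary 1]; see also [M, §2.2]). Let $M$ be an $r\times l$ matrix with entries in $\mathscr L$, where $r,l>0$. Let $\theta$ be the minimum of $l'/r'$ over all decompositions
$$PMQ=\begin{pmatrix}M'&0\\ *&*\end{pmatrix},\qquad P\in GL_r(\overline{\mathbb Q}),\quad Q\in GL_l(\overline{\mathbb Q}),$$
with $M'$ of size $r'\times l'$, $0<r'\le r$ and $0\le l'\le l$. Then $\operatorname{rank}M\ge r\theta/(1+\theta)$.

**Lemma 3.1.** *Let $\Delta$ be a finite group, $A$ a finite-dimensional $\overline{\mathbb Q}[\Delta]$-module, and $B$ a finite-dimensional $\overline{\mathbb Q}$-space. Let $\langle\ ,\ \rangle:A\times B\to\mathscr L$ be bilinear. Let $\pi$ be an irreducible representation with multiplicity $r$ in $A$. Assume that:*

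* *a submodule of $A\otimes\mathbb C_p$ isomorphic to $\pi^{\oplus\delta}$ pairs to zero with $B$;*
* *$\dim_{\overline{\mathbb Q}}\langle a,B\rangle\ge\nu>0$ for every non-zero $a$ in the $\pi$-isotypic part of $A$.*

*Then $\delta\nu\le r^2$.*

*Proof.* We may assume $r>0$. Choose a basis $\iota_1,\dots,\iota_r$ of $\operatorname{Hom}_\Delta(\pi,A)$, a non-zero vector $e$ of $\pi$, and a basis $(b_j)$ of $B$. The vectors $\iota_i(e)$ are linearly independent because $\pi$ is irreducible.

Put $M=(\langle\iota_i(e),b_j\rangle)$. The first assumption gives $\operatorname{rank}M\le r-\delta$. The second, applied to the first row of $PMQ$, gives $l'\ge\nu$ in every decomposition. Thus $\theta\ge\nu/r$, and $\delta\le r/(1+\theta)\le r^2/\nu$. ∎

### 3.2. Reductions

Let $\mathbb L/k_\infty$ be admissible, with group $G$ and set of ramified primes $T$.

A finite extension of $k$ replaces $G$, and its inertia and decomposition groups, by open subgroups. Since $G$ is torsion-free, it does not change whether an inertia or decomposition group is trivial. Torsion-freeness also shows that archimedean places are unramified in $\mathbb L/k_\infty$.

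To prove Theorem 1, we may assume that one of the following holds.

* **(R)** $\mathbb L$ is totally real.
* **(C)** Some product $g=c_1\cdots c_{2\ell}$ of complex conjugations in $\Omega_{\mathbb Q}$ lies in $\Omega_{k_\infty}$ and acts non-trivially on $\mathbb L$.

Indeed, (R) holds if $k$ is totally real. Otherwise only part (a) is at issue, and we may assume $\sqrt{-1}\in k$. Let $\mathbb Q^{tr}$ be the field of all totally real numbers.

If $\mathbb L\subset k\mathbb Q^{tr}$, use the isomorphism $\operatorname{Gal}(k\mathbb Q^{tr}/k)\cong\operatorname{Gal}(\mathbb Q^{tr}/k\cap\mathbb Q^{tr})$. It shows that $\mathbb L/k_\infty$ is the base change of a totally real $G$-extension of $(k\cap\mathbb Q^{tr})_\infty$. By the remark on finite extensions, this extension is admissible, and it suffices to treat it. We are then in case (R).

If $\mathbb L\not\subset k\mathbb Q^{tr}$, note that products of complex conjugations are dense in $\Omega_{\mathbb Q^{tr}}$. So one of them fixes $k$ and acts non-trivially on $\mathbb L$. It fixes $k_\infty\subset k\mathbb Q^{tr}$, and it has even length because it fixes $\sqrt{-1}$. This is case (C).

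Fix a proper open normal subgroup $G_1\subset G$. In case (C), choose it not to contain the image of $g$. Replacing $k$ by a layer $k_m$, we may assume that **the fixed field of $G_1$ is Galois over $k$**. These assumptions remain in force through §4.

### 3.3. The bound

Let $\omega$ be the Teichmüller character, of conductor $p$ (or 4 if $p=2$). Let $\kappa$ be the $p$-adic cyclotomic character multiplied by $\omega^{-1}$. It is a faithful character of $\operatorname{Gal}(\mathbb Q_\infty/\mathbb Q)$.

Let $\mathbb K/k_\infty$ be a finite Galois subextension of $\mathbb L$, with group $\Delta$. A **model** of $\mathbb K$ is a finite Galois extension $K/k_m$ such that $K_\infty=\mathbb K$, $K\cap k_\infty=k_m$, and $\Gamma_K=\operatorname{Gal}(\mathbb K/K)$ fixes every prime of $\mathbb K$ above $p$ or $T$. Models exist, and higher layers of a model are models. We have $\operatorname{Gal}(\mathbb K/k_m)=\Delta\times\Gamma_K$. Let $\gamma$ be a topological generator of $\Gamma_K$.

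Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $\mathbb K$ unramified outside $T$, and put $V=X\otimes_{\mathbb Z_p}\mathbb C_p$. This space is finite-dimensional, by Iwasawa's theorem for the unramified module and because the finitely many tame inertia groups are procyclic.

For an irreducible representation $\rho$ of $\Delta$ and $j\in\{0,1\}$, define
$$\delta_j(\rho,K)=\text{the multiplicity of $\rho$ in }V/(\gamma-\kappa(\gamma)^j)V .$$
This is also the multiplicity of $\rho$ in $\ker(\gamma-\kappa(\gamma)^j)$, since the kernel and cokernel of a $\Delta$-endomorphism of $V$ are isomorphic.

View $\rho$ as a representation of $\Omega_{k_\infty}$, and let $o(\rho)$ be the number of isomorphism classes of its $\Omega_k$-conjugates. This is the size of a finite orbit of $\operatorname{Gal}(k_\infty/k)$.

**Proposition 3.2.** *There is a constant $C$, independent of $\mathbb K$, $K$ and $\rho$, such that every irreducible $\rho$ induced from $G_1$ satisfies*
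$$\delta_0(\rho,K)\,o(\rho)\le C\dim\rho .$$
*In case (R), the same inequality holds for $\delta_1$.*

*Proof for $\delta_0$.* Let $A$ be the space of $\overline{\mathbb Q}$-valued functions on the $p$-adic primes of $K$, and let $B=E_K\otimes\overline{\mathbb Q}$. Each $\sigma\in\Sigma=\operatorname{Hom}(K,\overline{\mathbb Q})$ determines a $p$-adic prime, so we also view $a\in A$ as a function on $\Sigma$. Put
$$\langle a,u\rangle=\sum_{w\mid p}a_w\log_pN_{K_w/\mathbb Q_p}(u)=\sum_{\sigma\in\Sigma}a(\sigma)\log_p\sigma(u).$$
We apply Lemma 3.1 with $\pi=\rho^\vee$. If $k_\infty$ has $s$ primes above $p$, then $A$ is a sum of at most $s$ transitive permutation modules. So $r\le s\dim\rho$.

*Step 1: the kernel.* Let $N/K$ be the maximal abelian subextension of the field cut out by $X$. Then $\operatorname{Gal}(N/\mathbb K)=X/(\gamma-1)X$. Hence $\operatorname{Hom}(\operatorname{Gal}(N/K),\mathbb C_p)$ contains $\rho^\vee$ at least $\delta_0$ times.

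View an element $\varphi$ of this space as an idele class character. It kills the archimedean components and the local units away from $p$. At $w\mid p$, the inertia group in $\operatorname{Gal}(N/K)$ injects into $\Gamma_K$. So on the local units $\varphi$ equals $a_w\log_pN_{K_w/\mathbb Q_p}$ for a unique $a_w\in\mathbb C_p$.

The map $\varphi\mapsto(a_w)$ is $\Delta$-equivariant. It is injective because the class number is finite. Its image pairs to zero with $B$ because $\varphi$ kills global units.

*Step 2: an auxiliary representation.* Let $a\neq0$ lie in the $\rho^\vee$-isotypic part of $A$. The group $\Omega_{\mathbb Q}$ acts on $\mathbb C^\Sigma$ by $(\tau b)(\sigma)=b(\tau^{-1}\sigma)$. This commutes with the action of $\Delta$ by right translation. Let $W$ be the $\mathbb C[\Omega_{\mathbb Q}]$-module generated by $a$. It is $\rho^\vee$-isotypic under right translation. As $\rho$ is non-trivial, $W$ contains no non-zero constant function.

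Restrict the functions in $W$ to $\Delta=\operatorname{Gal}(K/k_m)\subset\Sigma$. The image is non-zero, since $\Omega_{\mathbb Q}$ is transitive on $\Sigma$. It is $\rho^\vee$-isotypic under right translation, and hence $\rho$-isotypic under left translation. So $W|_{\Omega_{k_\infty}}$ contains $\rho$. Since $W$ is a representation of $\Omega_k$, it contains all $o(\rho)$ conjugates of $\rho$.

Let $W^+$ be the subspace fixed by complex conjugation. Put $\ell=1$ in case (R). We claim that
$$\dim W^+\ge o(\rho)\dim\rho/(4\ell).\tag{1}$$
In case (R) this is clear, because $W^+=W$.

In case (C), every conjugate of $\rho$ is induced from the preimage of $G_1$, which is normal in $\Omega_k$. The element $g$ permutes the summands of such an induced representation without fixing any. Therefore
$$\operatorname{rank}(g-1\mid W)\ge o(\rho)\dim\rho/2.$$
On the other hand, $g=\prod(-c_i)$ on $W$, and all complex conjugations are conjugate. So
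$$\operatorname{rank}(g-1\mid W)\le\sum_{i=1}^{2\ell}\operatorname{rank}(-c_i-1\mid W)=2\ell\dim W^+.$$
This proves (1).

*Step 3: non-degeneracy.* Let $B_0$ be the kernel of $\langle a,\cdot\rangle$ on $B$. By Baker–Brumer, $B_0$ is the kernel of the $\overline{\mathbb Q}$-linear map
$$B\to\mathcal U\otimes\overline{\mathbb Q},\qquad u\mapsto\sum_\sigma\sigma(u)\otimes a(\sigma).$$
Apply $\tau\in\Omega_{\mathbb Q}$ and then $\log|\cdot|$ to the first factor. It follows that, for every $b\in W$, the linear form $L_b(u)=\sum_\sigma b(\sigma)\log|\sigma(u)|$ vanishes on $B_0$.

By Dirichlet's unit theorem, a conjugation-invariant function $b$ with $L_b=0$ is constant. So $b\mapsto L_b$ is injective on $W^+$, and
$$\dim_{\overline{\mathbb Q}}\langle a,B\rangle=\dim B/B_0\ge\dim W^+ .$$
Lemma 3.1 and (1) now give $\delta_0\,o(\rho)\le4\ell s^2\dim\rho$.

*Proof for $\delta_1$ in case (R).* Let $\Phi$ be the space of homomorphisms $\varphi:X\to\mathbb Q_p$ with $\varphi(\gamma x)=\kappa(\gamma)\varphi(x)$. Then $\Phi\otimes\mathbb C_p$ contains $\rho^\vee$ exactly $\delta_1$ times.

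Let $K'=K(\mu_{2p})$, which is a CM field, and let $\Delta'=\operatorname{Gal}(K'/k_m)$. We use Galois cohomology with ramification restricted to the places above $p$, $\infty$ and $T$. Since $H^i(\Gamma_K,\mathbb Q_p(\kappa))=0$ for all $i$, we have
$$\Phi\subset H^1(\mathbb K,\mathbb Q_p(\kappa))^{\Gamma_K}=H^1(K,\mathbb Q_p(\kappa))\subset H^1(K',\mathbb Q_p(\kappa)).$$
As $\mathbb Q_p(\kappa\omega)=\mathbb Q_p(1)$, Kummer theory gives a $\Delta'$-embedding
$$\Phi\otimes\omega\hookrightarrow\mathcal O_{K',\,T\cup\{p\}}^\times\otimes\mathbb Q_p .$$

Let $w\mid p$. Its decomposition group in $X$ is generated by Frobenius, which $\gamma$ fixes. Since $\kappa(\gamma)\ne1$, every $\varphi\in\Phi$ kills this group. By local inflation–restriction, the corresponding class is already trivial over $K_w$. Hence the image of $\Phi\otimes\omega$ has zero valuation at all $p$-adic primes, and it is killed by $\log_p\circ\,\sigma$ for every embedding $\sigma$ of $K'$.

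Take $A=\mathcal O_{K',T}^\times\otimes\overline{\mathbb Q}$. Let $B$ have the embeddings of $K'$ as a basis, and put $\langle u,\sigma\rangle=\log_p\sigma(u)$. We have verified the first assumption of Lemma 3.1 for the group $\Delta'$, with $\pi=\rho^\vee\otimes\omega$ and $\delta=\delta_1$.

Complex conjugation acts by $-1$ on $\pi$ and trivially on $E_{K'}\otimes\mathbb Q$. So the valuations embed the $\pi$-isotypic part of $A$ in the permutation module on the primes above $T$. This gives $r\le|T|\dim\rho$.

Let $a\ne0$ lie in that isotypic part, and let $W\subset\mathcal U\otimes\overline{\mathbb Q}$ be the span of its $\Omega_{\mathbb Q}$-conjugates. Then $W|_{\Omega_{k_\infty}}$ contains the $o(\rho)$ distinct conjugates of $\rho^\vee\otimes\omega$. By Baker–Brumer,
$$\dim\langle a,B\rangle=\dim W\ge o(\rho)\dim\rho.$$
Lemma 3.1 gives $\delta_1\,o(\rho)\le|T|^2\dim\rho$. ∎

## 4. Proof of Theorem 1

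Let $U$ be open and normal in $G$, with fixed field $\mathbb K$. View $\psi\in H(U)$ as a homomorphism on $\Omega_{\mathbb K}$.

Call $\psi$ **stable** if it is invariant under conjugation by $\Omega_K$ for some number field $K$ with $K_\infty=\mathbb K$. The stable elements form a subspace $H(U)^{st}$. A homomorphism to $\mathbb Q_p$ is determined by its restriction to any open subgroup. So $\psi$ is stable if its restriction to a smaller $U$ is stable.

Call $\psi$ **regular** if its stabilizer in $G/U$ is trivial. By Lemma 2.1, the non-regular elements lie in a finite union of proper subspaces.

We shall use the following observation about $\mathbb Z_p$-valued homomorphisms:
$$\text{if }\zeta_n^\psi=\zeta_n^{\psi'}\text{ for infinitely many }n,\text{ then }\psi=\psi'.\tag{2}$$
Suppose that $U\subset G_1$ and that $\psi:U\to\mathbb Z_p$ is regular. By (2) and Mackey's criterion,
$$\rho_n(\psi)=\operatorname{Ind}_U^G\zeta_n^\psi$$
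is irreducible for large $n$. It is induced from $G_1$, and its kernel is contained in $U$.

**Proposition 4.1.** *$H(U)^{st}\ne H(U)$ for some, and hence for every sufficiently small, open normal subgroup $U$.*

*Proof.* Suppose that every element of every $H(U)$ is stable.

*Step 1: orbits are bounded.* Let $\rho$ be an irreducible representation of some $G/U$, induced from $G_1$. Choose a model $K$ of the fixed field of $U$ so large that $\Gamma_K$ fixes $H(U)$ pointwise. Then the surjection $V\to U^{ab}\otimes\mathbb C_p$ factors through $V/(\gamma-1)V$.

Lemma 2.1 gives $\delta_0(\rho,K)\ge\dim\rho$, and Proposition 3.2 gives $o(\rho)\le C$. So there is a single layer $k'$ of $k_\infty/k$ such that $\Omega_{k'}$ fixes the isomorphism class of every such $\rho$.

*Step 2: the Galois group is a direct product.* The kernels in $\Omega_{k_\infty}$ of the irreducible representations $\rho_n(\psi)$ are now normal in $\Omega_{k'}$. As $U$, $\psi$ and $n$ vary, their intersection is $\Omega_{\mathbb L}$. So $\mathbb L/k'$ is Galois. Let $\mathcal G$ be its group, and let $\tilde\gamma\in\mathcal G$ lift a generator of $\mathcal G/G\cong\mathbb Z_p$.

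Let $U\subset G_1$ be open in $G$ and normal in $\mathcal G$. Such subgroups form a neighbourhood basis in $G$, because $G$ is finitely generated. Let $\psi:U\to\mathbb Z_p$ be regular. Restricting $\rho_n(\psi)^{\tilde\gamma}\cong\rho_n(\psi)$ to $U$ and using (2), we find $\psi^{\tilde\gamma}=\psi^h$ for some $h\in G/U$.

A $\mathbb Q_p$-vector space is not a finite union of proper subspaces. So a single $h$ works for all $\psi\in H(U)$. Thus some $z_U\in\tilde\gamma G$ acts trivially on $H(U)$. Since $G/U$ acts faithfully on $H(U)$, we get $[z_U,G]\subset U$.

By compactness, some $z\in\tilde\gamma G$ centralizes $G$. Hence $\mathcal G=G\times\overline{\langle z\rangle}$.

*Step 3: counting inertia groups.* The fixed field $\mathbb M$ of $z$ is a $G$-extension of the number field $k'$. The $p$-adic inertia groups in $\mathcal G$ inject into $\mathcal G/G$, so those in $\operatorname{Gal}(\mathbb M/k')=G$ are procyclic. Choose one above each $p$-adic prime of $k'$, and let $I_1,\dots,I_q$ be the non-trivial ones. They are infinite.

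Let $U$ be open and normal in $G$. By class field theory for the number field $\mathbb M^U$, the space $U^{ab}\otimes\mathbb Q_p$ is spanned by the $p$-adic inertia groups. Therefore
$$\dim H(U)\le\sum_{i=1}^q(G:UI_i)=(G:U)\sum_{i=1}^q\frac1{(I_i:I_i\cap U)} .$$
For small $U$ this is less than $(G:U)$, contradicting Lemma 2.1. ∎

*Proof of Theorem 1.* Suppose the theorem fails. Then there is a prime $v$ of $k_\infty$ of one of two kinds.

* $v\mid p$, and its decomposition group in $G$ is non-trivial. Put $j=0$.
* Case (R) holds, $v\nmid p$, and its inertia group in $G$ is non-trivial. Put $j=1$.

Below, *local group* means decomposition group if $j=0$ and inertia group if $j=1$. Let $x\neq1$ lie in a local group above $v$.

*Step 1: choice of characters.* Choose an open normal subgroup $U$ of $G$, contained in $G_1$ and of index at least 4, that is small enough for Lemma 2.2 and Proposition 4.1. Let $x_1,x_2\in U$ be the elements given by Lemma 2.2. Both lie in local groups above $v$.

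Since $x_1^\perp+x_2^\perp=H(U)$, we may assume $x_1^\perp\not\subset H(U)^{st}$. By Lemma 2.1, the fixed space of each $h\neq1$ in $G/U$ has codimension at least 2. So none of these fixed spaces contains the hyperplane $x_1^\perp$.

We can therefore choose $\psi:U\to\mathbb Z_p$ in $x_1^\perp$ that is regular, is not stable, and lies outside the subspace $Y$ of Lemma 2.3. For large $n$, put $\chi_n=\zeta_n^\psi$ and $\rho_n=\rho_n(\psi)$.

*Step 2: the representation $\rho_n$ occurs.* Let $U'=\ker\rho_n$, let $\mathbb K$ be its fixed field, and let $K$ be a model of $\mathbb K$. If $j=1$, take $K$ so large that its completions above $v$ contain $\mu_{2p}$. This is possible: tame ramification in a pro-$p$ extension forces $\mu_p\subset k_{\infty,v}$, and $k_{\infty,v}$ contains the unramified $\mathbb Z_p$-extension of $k_v$.

Let $Z\subset V$ be the $\Delta$-submodule spanned by the local groups of the primes of $\mathbb K$ above $v$. The element $\gamma$ fixes these primes. It acts trivially on Frobenius elements, and by the cyclotomic character on tame inertia. So $\gamma$ acts on $Z$ by $\kappa(\gamma)^j$.

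Let $f:U\to\mathbb C_p(\chi_n)$ be a cocycle with $f(x_1)\ne0$. Its restriction to $U'$ is a homomorphism, and
$$f(uyu^{-1})=\chi_n(u)f(y)\qquad(u\in U,\ y\in U').$$
It thus defines a $U$-equivariant map $V\to\mathbb C_p(\chi_n)$. Put $e=(U:U')$. Since $\chi_n(x_1)=1$, we have $f(x_1^e)=ef(x_1)\ne0$. So this map is non-zero on $Z$.

By Frobenius reciprocity, $\rho_n$ occurs in $Z$. Hence $\delta_j(\rho_n,K)\ge1$.

*Step 3: the contradiction.* Proposition 3.2 gives $o(\rho_n)\le C\,(G:U)$ for all large $n$. So there is a single layer $k'$ such that $\Omega_{k'}$ fixes the classes of all these $\rho_n$.

Choose a number field $F\supset k'$ with $F_\infty=\mathbb L^U$. For $\tau\in\Omega_F$, restrict $\rho_n^\tau\cong\rho_n$ to $\Omega_{F_\infty}$ and apply (2). This shows that $\psi^\tau$ is one of the finitely many $G$-conjugates of $\psi$. So $\psi$ is fixed by an open subgroup of $\operatorname{Gal}(F_\infty/F)$. It is therefore stable, contrary to its choice. ∎

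## 5. Proofs of the corollaries

*Proof of Corollary 3.* By Theorem 1(b), every hyperbolic quotient of $\mathcal X_S(k_\infty)$ factors through $\mathcal X(k_\infty)$. Its abelianization has rank at least 2, which forces $\lambda(k)\ge2$. ∎

*Proof of Corollary 2.* Suppose that $\mathcal X_S(k_\infty)$ is hyperbolic. By Theorem 1(a), all $p$-adic primes split completely in $\mathcal L_S(k_\infty)/k_\infty$. The field $\mathcal L_S(k_\infty)$ contains $\mathcal L(F_\infty)$, and $k_\infty/F_\infty$ is finite. So the subgroup $D\subset\mathcal X(F_\infty)^{ab}$ generated by the $p$-adic decomposition groups is finite.

We recall why $D$ is infinite in both cases. These arguments go back to Kuz'min [K] and Greenberg [G].

(i) Put $\Gamma=\operatorname{Gal}(F_\infty/F)$ and $\mathcal E=\varprojlim(\mathcal O_{F_n}[1/p]^\times\otimes\mathbb Z_p)$. Valuations and class field theory give an exact sequence
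$$\mathcal E\to\bigoplus_{w\mid p}\mathbb Z_p\to D\to0,$$
where $w$ runs over the $p$-adic primes of $F_\infty$.

The finitely generated $\mathbb Z_p[[\Gamma]]$-module $\mathcal E$ has rank $r_1(F)+r_2(F)$. This is a standard consequence of the weak Leopoldt theorem for the cyclotomic tower ([K]; [NSW, XI §3]). Moreover $\mathcal E^\Gamma=0$, because the terms of an invariant norm-compatible sequence are infinitely $p$-divisible in $\mathcal O_F[1/p]^\times\otimes\mathbb Z_p$. So $\mathcal E_\Gamma$ has $\mathbb Z_p$-rank $r_1(F)+r_2(F)$.

The coinvariants of the middle term have rank equal to the number of $p$-adic primes of $F$, which is larger. Hence $D$ is infinite.

(ii) Let $v\neq\bar v$ be conjugate $p$-adic primes of $F$, and write $N_w=N_{F_w/\mathbb Q_p}$. Consider the character
$$u\mapsto\log_pN_v(u_v)-\log_pN_{\bar v}(u_{\bar v})$$
of the unit ideles. It kills global units, because $u/\bar u$ is a root of unity for $u\in E_F$. So it extends to an idele class character $\varphi$ with values in $\mathbb Q_p$. On each inertia group $\varphi$ is a multiple of $\log_p\kappa$. Its restriction to $\Omega_{F_\infty}$ is therefore unramified.

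Suppose that $D$ is finite. Then $\varphi$ kills $D$. So for each $w\mid p$, its local component is a multiple of $\log_pN_w$ on all of $F_w^\times$. The multiple is $1$ at $v$, $-1$ at $\bar v$, and $0$ elsewhere.

Let $\alpha$ generate a positive power of $v$, and put $\beta=N_v(\alpha/\bar\alpha)$. Then $\log_p\beta=\varphi(\alpha)=0$, so $\beta$ is a root of unity times a positive power of $p$. But $\beta$ is a product of conjugates of $\alpha/\bar\alpha$, so it has complex absolute value 1. This is a contradiction. ∎

## 6. Imaginary quadratic fields

Let $k$ be imaginary quadratic and $p$ odd. Then $\mathcal X(k_\infty)^{ab}\cong\mathbb Z_p^{\lambda(k)}$, by the Ferrero–Washington theorem and the absence of finite submodules in the minus part [W, Chapters 7 and 13]. We prove a converse to Theorem 1(a). Step 1 below adapts the unit argument of [I, §2.4].

**Proposition 6.1.** *Suppose that $p$ does not split in $k$, and that the prime above $p$ splits completely in $\mathcal L(k_\infty)/k_\infty$. Then $\mathcal X(k_\infty)$ is a free pro-$p$ group.*

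*Proof.* If $p=3$ and $k=\mathbb Q(\sqrt{-3})$, the group is trivial. So assume $\mu_p\not\subset k$.

Let $\mathcal L(k_n)$ be the maximal unramified pro-$p$ extension of $k_n$, with group $\mathcal X(k_n)$. The unique $p$-adic prime $\mathfrak p$ of $k_n$ is totally ramified in $k_\infty$. Comparing residue fields shows that it splits completely in $\mathcal L(k_n)$.

Let $K/k_n$ be a finite subextension of $\mathcal L(k_n)$ that is Galois over $k$. Put $\Delta=\operatorname{Gal}(K/k_n)$ and $N=N_{K/k_n}$. As $n$ and $K$ vary, these groups $\Delta$ are cofinal among the finite quotients of $\mathcal X(k_\infty)$.

*Step 1: $\hat H^0(\Delta,E_K)=0$.* A prime $\mathfrak P\mid\mathfrak p$ of $K$ splits completely in the Hilbert $p$-class field of $K$. So $\mathfrak P^h=(\alpha)$ with $p\nmid h$, and $N\alpha$ generates $\mathfrak p^h$. Choose $\gamma\in\operatorname{Gal}(K/k)$ that fixes $\mathfrak P$ and restricts to a generator of $\operatorname{Gal}(k_n/k)$. Then $\alpha^{\gamma-1}\in E_K$.

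Let $\eta$ be the norm of $1-\zeta_{n+1}$ to the $n$-th layer $\mathbb Q_n$ of $\mathbb Q_\infty/\mathbb Q$. The class number of $\mathbb Q_n$ is prime to $p$. By the index formula for cyclotomic units [S], the unit $\eta^{\gamma-1}$ therefore generates
$$E_{\mathbb Q_n}\otimes\mathbb Z_p=E_{k_n}\otimes\mathbb Z_p$$
over the local ring $\mathbb Z_p[\operatorname{Gal}(k_n/k)]$.

We have $(\eta)=\mathfrak p^e$ with $e\in\{1,2\}$. So $(N\alpha)^e=\eta^h\varepsilon$ for a unit $\varepsilon$, and
$$N(\alpha^{\gamma-1})^e=(\eta^{\gamma-1})^h\,\varepsilon^{\gamma-1}.$$
By Nakayama's lemma, this norm also generates $E_{k_n}\otimes\mathbb Z_p$. Since $NE_K$ is Galois-stable, the $p$-group $E_{k_n}/NE_K$ is trivial.

*Step 2: the map $H_2(\mathcal X(k_n),\mathbb Z_p)\to H_2(\Delta,\mathbb Z_p)$ is zero.* Write $A_K$ for the $p$-class group of $K$, and let $J$ be the kernel of the norm $(A_K)_\Delta\to A_{k_n}$. The five-term homology sequence gives an exact sequence
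$$H_2(\mathcal X(k_n),\mathbb Z_p)\to H_2(\Delta,\mathbb Z_p)\to J\to0 .$$
So it suffices to show that $|H_2(\Delta,\mathbb Z_p)|\le|J|$.

Let $\mathbf C_K$ be the idele class group and $\mathbf U_K$ the group of unit ideles. Since $K/k_n$ is unramified, $\mathbf U_K$ is cohomologically trivial. By Step 1,
$$\hat H^{-1}(\Delta,\mathbf U_K/E_K)\cong\hat H^0(\Delta,E_K)=0.$$
The sequence $1\to\mathbf U_K/E_K\to\mathbf C_K\to \mathrm{Cl}_K\to1$ now shows that $\hat H^{-1}(\Delta,\mathbf C_K)$ injects into $\hat H^{-1}(\Delta,\mathrm{Cl}_K)\subset(A_K)_\Delta$. The image lies in $J$, because its elements are represented by idele classes of norm 1. Finally, Tate's theorem gives
$$\hat H^{-1}(\Delta,\mathbf C_K)\cong\hat H^{-3}(\Delta,\mathbb Z)=H_2(\Delta,\mathbb Z_p).$$
This proves the inequality.

*Step 3: passage to the limit.* The map $\mathcal X(k_\infty)\to\Delta$ factors through $\mathcal X(k_n)$, so it induces zero on $H_2$. Hence
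$$H_2(\mathcal X(k_\infty),\mathbb Z_p)=\varprojlim H_2(\Delta,\mathbb Z_p)=0.$$
Since $\mathcal X(k_\infty)^{ab}$ is torsion-free, it follows that $H_2(\mathcal X(k_\infty),\mathbb F_p)=0$. So the group is free. ∎

*Proof of Theorem 4.* Suppose that $\mathcal X(k_\infty)$ is hyperbolic. Then $\lambda(k)\ge2$. By Corollary 2, $p$ does not split in $k$. By Theorem 1(a), the prime above $p$ splits completely in $\mathcal L(k_\infty)/k_\infty$. Conversely, by Proposition 6.1, these three conditions imply that $\mathcal X(k_\infty)$ is free of rank $\lambda(k)\ge2$. This proves (b), and shows that $\mathcal X(k_\infty)$ is free whenever it is hyperbolic.

A Demushkin group is not free. One with torsion-free abelianization is either $\mathbb Z_p^2$ or hyperbolic. This proves (a). ∎
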